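\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{notation}{Notation}

\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\TT{\mathbb{T}}
\def\Bcal{\mathcal{B}}
\def\Hcal{\mathcal{H}}
\def\Ical{\mathcal{I}}
\def\Ocal{\mathcal{O}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\SL}{SL}

\title{The singular locus and the Terracini locus of higher secant varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14N07, 14C05, 14M17, 15A69}
\keywords{Secant variety, identifiability, Terracini locus, Hilbert scheme of points}

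\begin{document}

\begin{abstract}
We prove that a smooth point of rank $k$ on the $k$-th secant variety of a Veronese variety is identifiable whenever the $(k+1)$-th secant variety has the largest possible dimension $(k+1)(n+1)-1$, where $n$ is the dimension of the variety and three cases are excluded.
The same holds for Segre varieties, Grassmannians and other rational homogeneous varieties of large codimension.
The reason is an Alexander--Hirschowitz theorem in codimension one: in this range the Terracini locus contains no divisor.
We also compute the dimension of the Terracini locus for Veronese varieties of dimension at least three and large degree, up to asymptotically the generic rank.
As an application, we determine the singular locus of the $k$-th secant variety of the $d$-uple Veronese surface for $d\geq5$ and $k<d$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

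Let $X\subset\PP^N$ be a smooth nondegenerate complex projective variety of dimension $n\geq2$.
A point has \textit{rank at most $k$} if it lies in the span of $k$ points of $X$, and the closure of the set of such points is the \textit{$k$-th secant variety} $\sigma_k=\sigma_k(X)$.

Unless it fills $\PP^N$, the variety $\sigma_k$ is singular along $\sigma_{k-1}$.
Finding its other singular points is a long-standing problem.
For $k=2$ it was solved by Kanev \cite{Kanev} for Veronese varieties, by Micha\l ek, Oeding and Zwiernik \cite{MOZ} for Segre varieties, and by Galgano and Staffolani \cite{GS} for Grassmannians.
For Veronese varieties, Han \cite{Han} settled the case $k=3$, and Furukawa and Han \cite{FH} studied the case $k=4$ and the loci of forms in fewer variables.
Choi, Lacini, Park and Sheridan \cite{CLPS} treated embeddings that are very positive compared with $k$.
See \cite[Section~5]{Networks} for a recent account.

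In many of these examples, a point becomes singular when its decomposition stops being unique.
It is natural to ask whether this persists in high rank, that is, whether every smooth point of rank $k$ is \textit{identifiable}.
The criteria available so far, which go back to Chiantini, Ottaviani and Vannieuwenhoven \cite{COV}, assume smoothness together with conditions on the tangent spaces at the points of the decomposition (cf.\ \cite[Theorem~5.2]{BBS}).

One of these conditions defines the \textit{Terracini locus} $\TT_k$, the set of $k$-tuples of distinct points of $X$ whose tangent spaces are linearly dependent.
It was introduced by Ballico and Chiantini \cite{BC}, and the first nonempty Terracini loci were described in \cite{GSTT}.
Let $\kappa=\kappa(X)$ be the largest integer such that
\[
 \dim\sigma_\kappa=\kappa(n+1)-1.
\]
Then $\TT_k$ has positive codimension in $X^k$ exactly when $k\leq\kappa$.
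For Veronese varieties, $\kappa$ is given by the Alexander--Hirschowitz theorem.
The next step is to decide when $\TT_k$ has codimension one.
Ballico, Brambilla and Fontanari \cite{BBF} did this for Veronese surfaces.

In this paper we answer both questions for $k<\kappa$, in every dimension.
We work with a strong notion of identifiability, which also rules out a second limit of decompositions (Definition~\ref{defn:identifiable}).
We consider the following two situations.
\begin{itemize}
 \item[(V)] $X=v_d(\PP^n)$ is a Veronese variety with $d\geq3$, $2\leq k<\kappa$, and
 \[
  (n,d,k)\neq(2,4,3),\ (2,5,6),\ (3,3,4).
 \]
 \item[(H)] $X=G/P$ is a rational homogeneous variety embedded by a complete linear system, $2\leq k<\kappa$, and $\kappa\geq(n+1)\ell$, where $\ell$ is the largest degree of a Schubert curve.
\end{itemize}
Here is the first main result.

\begin{thm}\label{thm:main-1}
Assume \textup{(V)} or \textup{(H)}.
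Let $Z\subset X$ be a set of $k$ points and let $p\in\langle Z\rangle$.
Then $\sigma_k$ is smooth at $p$ if and only if $p$ is identifiable and $Z\notin\TT_k$.
\end{thm}

In particular, a point of rank $k$ with two decompositions is always singular.
The content of the theorem is the ``only if'' part, which fails without hypotheses (Example~\ref{exa:necessary}).
It follows from the first assertion of our second main result.

\begin{thm}\label{thm:main-2}\leavevmode
\begin{enumerate}
 \item Assume \textup{(V)} or \textup{(H)}. Then $\TT_k$ has codimension at least two in $X^k$. In the three cases excluded from \textup{(V)}, it has codimension one.
 \item Fix $n\geq3$ and let $X=v_d(\PP^n)$ with $d$ sufficiently large. If
 \[
  \lceil d/2\rceil+1\leq k\leq\kappa-n^2d^2,
 \]
 then $\TT_k$ has codimension exactly $(n-1)(\lceil d/2\rceil-1)$. Its components of this codimension are the loci where $\lceil d/2\rceil+1$ of the points are collinear.
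\end{enumerate}
\end{thm}

Since $\kappa$ grows like $d^n/(n+1)!$, part (2) covers all but a vanishing proportion of the ranks below the generic one.
For ordinary and skew-symmetric tensors, Theorem~\ref{thm:main-1} and the known lower bound on $\kappa$ give the following.

\begin{cor}\label{cor:tensors}
Let $X$ be a Segre variety or a Grassmannian with $N+1\geq2(n+1)^2$, and let $2\leq k\leq\frac{N+1}{n+1}-n-2$.
Then every smooth point of $\sigma_k$ of rank $k$ is identifiable.
\end{cor}

To outline the proof of Theorem~\ref{thm:main-2}, a component of $\TT_k$ produces many subvarieties of $\TT_m$ for $m>k$, one for each choice of the points that it involves.
All of them lie in the zero locus of the maximal minors of a single matrix, and the degree of these minors in each point does not depend on $m$.
So a component of small codimension must involve very few of the points or nearly all of them.
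We use no degeneration, and nondefectivity enters only as a quoted result.

As an application, we find the whole singular locus for ternary forms of border rank less than the degree.

\begin{prop}\label{prop:application}
Let $X=v_d(\PP^2)$ with $d\geq5$, and let $k\geq2$.
\begin{enumerate}
 \item If $d$ is odd and $k\leq d$, or if $d$ is even and $k\leq d/2$, then $\Sing\sigma_k=\sigma_{k-1}$.
 \item If $d$ is even and $d/2<k<d$, then $\Sing\sigma_k$ has two irreducible components. One is $\sigma_{k-1}$. The other is the closure of the union of the spans of $k$ points, $d/2+1$ of which are collinear.
\end{enumerate}
\end{prop}

Two cases remain outside our results.
We do not treat the single value $k=\kappa$.
Also, points of $\sigma_k$ of rank greater than $k$ are covered only by Propositions~\ref{prop:application} and~\ref{prop:lci}.

Section~\ref{sec:prelim} recalls what we need on defectivity, Hilbert schemes and Hilbert functions.
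In Section~\ref{sec:identifiability} we prove Theorem~\ref{thm:main-2}(1), Theorem~\ref{thm:main-1} and Corollary~\ref{cor:tensors}.
Section~\ref{sec:terracini} contains the proof of Theorem~\ref{thm:main-2}(2), and Section~\ref{sec:application} that of Proposition~\ref{prop:application}.
We end with some questions in Section~\ref{sec:questions}.

\begin{notation}
We write $\PP^N$ as the space of lines in a vector space $V$, and put $L=\Ocal_X(1)$.
The affine tangent space at $x\in X$ is denoted by $\widehat T_x\subset V$, and the linear span of a subscheme $Z\subset X$ by $\langle Z\rangle$.
Thus $(x_1,\dots,x_k)\in\TT_k$ if the $x_i$ are distinct and the sum of the $\widehat T_{x_i}$ is not direct.
We use the same symbol for unordered sets.
For $X=v_d(\PP^n)$, collinearity refers to $\PP^n$, and we put
\[
 t=\lceil d/2\rceil-1.
\]
\end{notation}

\section{Preliminaries}\label{sec:prelim}

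\subsection{Defectivity and generic identifiability.}
By Terracini's lemma, the spaces $\widehat T_{x_1},\dots,\widehat T_{x_k}$ at general points are independent if and only if $k\leq\kappa$.
We quote three results.

\begin{thm}[Alexander--Hirschowitz \cite{AH}]\label{thm:AH}
Let $X=v_d(\PP^n)$ with $d\geq3$.
Then $\kappa=\lfloor\binom{n+d}{n}/(n+1)\rfloor$, except that $\kappa=4,6,13$ for $(n,d)=(2,4),(4,3),(4,4)$, respectively.
\end{thm}

\begin{thm}[Blomenhofer--Casarotti \cite{BlC}]\label{thm:BlC}
If $V$ is an irreducible representation of a group that preserves $X$, then $\kappa\geq\lfloor\frac{N+1}{n+1}\rfloor-(n+1)$.
\end{thm}

\begin{thm}[Massarenti--Mella \cite{MM}]\label{thm:MM}
If the Gauss map of $X$ is generically finite and $k<\kappa$, then a general point of $\sigma_k$ lies in the span of exactly one set of $k$ points of $X$.
\end{thm}

The hypothesis on the Gauss map holds for every smooth nonlinear variety.
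For Veronese varieties, Theorem~\ref{thm:MM} is contained in \cite{COV}.

We also recall the classical inclusion
\begin{equation}\label{eqn:trivial-sing}
 \sigma_{k-1}\subset\Sing\sigma_k\qquad\text{if }\sigma_k\neq\PP^N.
\end{equation}
Indeed, $\sigma_k$ contains the lines joining a point $p\in\sigma_{k-1}$ to the points of $X$, so its embedded tangent space at $p$ contains $X$.

\subsection{The Hilbert scheme of points.}\label{subsec:Hilbert}
Let $k\leq\kappa$, and let $X^{[k]}$ be the Hilbert scheme of subschemes of length $k$.
Denote by $\Hcal\subset X^{[k]}$ the open set of local complete intersections $Z$ with $\dim\langle Z\rangle=k-1$, and by $\Hcal^\circ\subset\Hcal$ the open set of reduced ones.
Finite local complete intersections are unobstructed and smoothable, so $\Hcal$ is smooth and irreducible of dimension $nk$.
The \textit{secant bundle}
\[
 \Bcal=\{(Z,p)\in\Hcal\times\PP^N: p\in\langle Z\rangle\}
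\]
is a $\PP^{k-1}$-bundle over $\Hcal$.
Let $\Bcal^\circ$ be its restriction to $\Hcal^\circ$, let $\overline\Bcal$ be its closure in $X^{[k]}\times\PP^N$, and let $u:\overline\Bcal\to\sigma_k$ be the projection.
The map $u$ is proper and surjective, and it is birational for $k<\kappa$ by Theorem~\ref{thm:MM}.

\begin{defn}\label{defn:identifiable}
A point $p\in\sigma_k$ is \textit{identifiable} if the set $u^{-1}(p)$ has one element.
\end{defn}

If $Z$ is smoothable of length $k$ and $p\in\langle Z\rangle$, then $(Z,p)\in\overline\Bcal$, because a limit of spans contains the span of the limit.
Hence an identifiable point lies in the span of at most one such scheme, and in particular of at most one set of $k$ points.

The following standard criterion will be used twice.

\begin{lem}\label{lem:smoothness}
If the scheme $u^{-1}(p)$ is a single reduced point of $\Bcal$, then $\sigma_k$ is smooth at $p$.
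\end{lem}

\begin{proof}
The proper map $u$ is finite over a neighborhood of $p$.
By Nakayama's lemma it is a closed immersion over a smaller one.
As $u$ is surjective and $\sigma_k$ is reduced, it is an isomorphism there.
\end{proof}

\subsection{Hilbert functions of points.}
For a finite scheme $Z\subset\PP^n$, let $H_Z$ be its Hilbert function and put $h_Z(i)=H_Z(i)-H_Z(i-1)$.
We say that $Z$ is \textit{independent in degree $i$} if $H_Z(i)$ is the length of $Z$.
By Macaulay's theorem, $h_Z(i)\leq i$ implies $h_Z(i+1)\leq h_Z(i)$.

\begin{thm}[{\cite[Theorem~3.6]{BGM}}]\label{thm:BGM}
Let $Z$ be reduced, and suppose that $h_Z(j)=h_Z(j+1)=s$ with $1\leq s\leq j$.
Then the forms of degree at most $j$ vanishing on $Z$ generate a saturated $j$-regular ideal.
It defines a reduced one-dimensional scheme of degree $s$, which may have isolated points.
\end{thm}

\begin{lem}[{\cite[Lemma~34]{BGI}}]\label{lem:BGI}
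A scheme $Z\subset\PP^n$ of length at most $2i+1$ is independent in degree $i$ if and only if no line meets it in length at least $i+2$.
\end{lem}

The link with the Terracini locus is the following well-known fact.

\begin{lem}\label{lem:half-degree}
Let $X=v_d(\PP^n)$, and let $Z$ be a set of $k$ points.
If $Z$ is independent in degree $t$, then $Z\notin\TT_k$.
If $Z$ contains $t+2$ collinear points, then $Z\in\TT_k$.
\end{lem}

\begin{proof}
The condition $Z\notin\TT_k$ says that forms of degree $d$ take arbitrary $1$-jets at the points of $Z$.
Suppose that a form $f$ of degree $t$ vanishes at all points of $Z$ but one, say $x$.
Since $d-2t\geq1$, the multiples of $f^2$ of degree $d$ take all $1$-jets at $x$, and their $1$-jets at the other points are zero.
This gives the first assertion.
For the second, $t+2$ tangent lines to a rational normal curve of degree $d$ are dependent, because $2(t+2)>d+1$.
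\end{proof}

\section{Identifiability of smooth points}\label{sec:identifiability}

The aim of this section is to prove Theorem~\ref{thm:main-1}.
We first show that its hypotheses cannot simply be dropped.

\begin{exa}\label{exa:necessary}\leavevmode
\begin{enumerate}
 \item[(a)] In the three cases excluded from (V), the locus $\TT_k$ contains a divisor.
 It consists of three points on a line, six points on a conic, and four points on a plane, respectively.
 The affine tangent spaces to the line, the conic or the plane at these points have total dimension $6$, $12$ or $12$, and they lie in a vector space of dimension $5$, $11$ or $10$.
 In the first case $\Sing\sigma_3=\sigma_2$ by \cite{Han}.
 So a general binary quartic is a smooth point with infinitely many decompositions.
 \item[(b)] Let $X=\PP^1\times\PP^m\times\PP^m$ with $m\geq2$.
 Here $\kappa=m+1=(n+1)/2$.
 The variety $\sigma_2$ is the union of the spaces $\PP(\CC^2\otimes A\otimes B)$ over all two-dimensional subspaces $A,B\subset\CC^{m+1}$.
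 Near a tensor $e\otimes M$ with $M$ a matrix of rank two, $A$ and $B$ are the images of two flattenings.
 Thus $\sigma_2$ is smooth at $e\otimes M$, although this point is not identifiable.
\end{enumerate}
\end{exa}

\subsection{Technical lemmas.}
Let $W\subset X^m$ be an irreducible closed subset.
Call an index $i$ \textit{free} if $W$ is a union of fibers of the projection that forgets the $i$-th point.
The \textit{support} of $W$ is the set of indices that are not free.
If the support has $a$ elements, then $W=W_0\times X^{m-a}$ after reordering.
Permuting the factors produces a translate of $W$ with any prescribed support of size $a$.

On $X^m$, consider the evaluation of $1$-jets
\begin{equation}\label{eqn:jets}
 V^\vee\otimes\Ocal_{X^m}\longrightarrow\bigoplus_{i=1}^m\mathrm{pr}_i^*P^1(L),
\end{equation}
which is dual to the sum map $\bigoplus\widehat T_{x_i}\to V$.
Away from the diagonals, its maximal minors cut out $\TT_m$.
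They are sections of $\Ocal_X(K_X+(n+1)L)^{\boxtimes m}$, and they are not all zero if $m\leq\kappa$.
For $X=v_d(\PP^n)$, their degree in each point is
\[
 \delta=(n+1)(d-1).
\]

The next lemma is the usual concavity of the dimensions of joins.

\begin{lem}\label{lem:concavity}
Let $T\subset V$ be a subspace, and let $r(i)=\dim(T+\widehat T_{x_1}+\dots+\widehat T_{x_i})$ for general points $x_1,\dots,x_i$.
If $r(m)<\dim T+m(n+1)$, then
\[
 r(m+l)<\dim T+m(n+1)+ln\qquad\text{for all }l\geq0.
\]
In particular, $r(m)=\dim T+m(n+1)$ if $m+\dim T\leq\kappa$.
\end{lem}

\begin{proof}
The difference $r(i)-r(i-1)$ is the dimension of a general $\widehat T_x$ modulo $T+\widehat T_{x_1}+\dots+\widehat T_{x_{i-1}}$, so it does not increase with $i$.
By assumption one of the first $m$ differences is at most $n$, and hence so are all later ones.
For $l=\dim T$ the resulting inequality reads $r(m+l)<(m+l)(n+1)$, which is impossible if $m+l\leq\kappa$.
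\end{proof}

\begin{lem}\label{lem:differential}
Let $(Z,p)\in\Bcal^\circ$ with $p\notin\sigma_{k-1}$.
The differential of $\Bcal^\circ\to\PP^N$ is injective at $(Z,p)$ if and only if $Z\notin\TT_k$.
\end{lem}

\begin{proof}
Choose local parametrizations $z_i\mapsto[v_i(z_i)]$ of $X$ at the points $x_i$ of $Z$.
On affine cones, the map is $(z_i,\lambda_i)_i\mapsto\sum\lambda_iv_i(z_i)$.
All $\lambda_i$ are nonzero at $(Z,p)$, since $p\notin\sigma_{k-1}$.
So the differential is identified with the sum map $\bigoplus\widehat T_{x_i}\to V$.
\end{proof}

\begin{lem}\label{lem:deformation}
Let $Z\subset X$ be a finite local complete intersection.
Let $(Y_s)_{s\in S}$ be a flat family of finite subschemes of $X$ over an irreducible variety.
Suppose that $Y_0\subset Z$ for some point $0\in S$, and that the general $Y_s$ is a local complete intersection.
Then $Z$ is a flat limit of disjoint unions of a general $Y_s$ and a reduced scheme.
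\end{lem}

\begin{proof}
Let $A$ be a sufficiently ample line bundle.
A general $n$-tuple $f_0$ of sections of $\Ical_Z\otimes A$ cuts out $Z$ in a neighborhood of $Z$.
The pairs $(s,f)$ with $f\in H^0(\Ical_{Y_s}\otimes A)^{\oplus n}$ form a vector bundle over $S$, which contains $(0,f_0)$.
Since $\Ical_{Y_s}\otimes A$ is globally generated, a general $f$ cuts out $Y_s$ near $Y_s$, and reduced points elsewhere by Bertini's theorem.
Now let a general pair tend to $(0,f_0)$ along an arc.
The part of its zero scheme that tends to $Z$ is a finite family of complete intersections, so it is flat with limit $Z$.
\end{proof}

\subsection{Divisors in the Terracini locus.}
We prove Theorem~\ref{thm:main-2}(1).
Its second sentence is Example~\ref{exa:necessary}(a).

Let $X=G/P$ with $G$ connected, and let $2\leq k<\kappa$.
Suppose that $\TT_k$ has a component of codimension one.
Let $W\subset X^\kappa$ be the product of its closure with $X^{\kappa-k}$, and let $a$ be the size of the support of $W$.
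The group $G$ preserves every component of $\TT_k$, and $X$ has no invariant divisor.
Therefore
\[
 2\leq a\leq k\leq\kappa-1.
\]
Fix a nonzero maximal minor $\Delta$ of \eqref{eqn:jets} for $m=\kappa$.
It vanishes on $W$ and on every translate of $W$ by a permutation of the factors.

\begin{prop}\label{prop:homogeneous}
Under \textup{(H)}, the locus $\TT_k$ has no component of codimension one.
\end{prop}

\begin{proof}
Since $H^1(X,\Ocal_X)=0$, we can write $\Ocal(W)=M_1\boxtimes\dots\boxtimes M_\kappa$.
Each $M_i$ is effective, hence nef.
If $M_i$ is trivial, then every fiber of the projection forgetting the $i$-th point either lies in $W$ or misses it, so $i$ is free.
Thus for an index $i$ in the support there is a Schubert curve $C$ with $M_i\cdot C\geq1$.

For each set $I$ of $a$ indices containing $1$, choose a permutation that takes the support to $I$ and $i$ to $1$.
This gives $\binom{\kappa-1}{a-1}$ distinct components of the divisor of $\Delta$, each of positive degree on $C\times\{\mathrm{pt}\}$.
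The remaining components have nonnegative degree.
As $-K_X\cdot C\geq2$, we obtain
\[
 \kappa-1\leq\binom{\kappa-1}{a-1}\leq(K_X+(n+1)L)\cdot C\leq(n+1)\ell-2.
\]
This contradicts $\kappa\geq(n+1)\ell$.
\end{proof}

\begin{prop}\label{prop:Veronese}
Under \textup{(V)}, the locus $\TT_k$ has no component of codimension one.
\end{prop}

\begin{proof}
Write $W=W_0\times X^{\kappa-a}$.
Let $\Phi$ be a reduced equation of the union of the translates of $W_0\subset(\PP^n)^a$ under permutations.
It is a polynomial in $a$ vectors of $\CC^{n+1}$ that is $\SL_{n+1}$-invariant, is symmetric or alternating, and has the same degree $e\geq1$ in each vector.

We have $a\geq n+1$, because $\SL_{n+1}$ has a dense orbit on $a$-tuples of vectors for $a\leq n$.
If $e=1$, then $\Phi$ is not symmetric, since a single vector has no nonconstant invariant.
It is then an alternating multilinear form, so $a=n+1$.

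The copies of $\Phi$ attached to different sets of $a$ points have no common factor, as their components have different supports.
So their product divides $\Delta$.
Comparing degrees in the first point gives
\begin{equation}\label{eqn:count}
 e\binom{\kappa-1}{a-1}\leq\delta.
\end{equation}

\textit{Case 1.} Assume that $(n,d)$ is not one of $(2,3)$, $(2,4)$, $(2,5)$, $(3,3)$, $(4,3)$.
We claim that
\begin{equation}\label{eqn:numerical}
 2(\kappa-1)>\delta.
\end{equation}
For $(n,d)=(2,6)$ and $(4,4)$ this reads $16>15$ and $24>15$.
In the other cases Theorem~\ref{thm:AH} gives $\kappa>\beta-1$, where $\beta=\binom{n+d}{n}/(n+1)$, so it is enough to check that $\beta\geq2+\delta/2$.
This holds for $(2,7)$ and $(3,4)$.
It also holds for $d=3$ and $n\geq4$, where $\beta=(n+2)(n+3)/6$.
It persists when $d$ is increased by one, since $\beta$ then increases by
\[
 \frac{1}{n+1}\binom{n+d}{d+1}\geq\frac{1}{n+1}\binom{n+3}{4}\geq\frac{n+1}{2}.
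\]
This proves the claim.

As $\delta\geq2(n+1)$, it follows that $\kappa\geq n+3$.
Moreover $\kappa\geq6$, because $\kappa\geq9$ when $n=2$.
If $a=\kappa-1$, then $a>n+1$ and hence $e\geq2$.
If $a\leq\kappa-2$, then $a\geq3$ gives $\binom{\kappa-1}{a-1}\geq\binom{\kappa-1}{2}\geq2(\kappa-1)$.
Either way the left side of \eqref{eqn:count} is at least $2(\kappa-1)$, contrary to \eqref{eqn:numerical}.

\textit{Case 2.} Assume that $(n,d)$ is one of the five remaining pairs.
Recall that $n+1\leq a\leq k<\kappa$.
For $(2,3)$ we have $\kappa=3$, so there is no such $a$.
For $(2,4)$ and $(3,3)$ we have $\kappa=n+2$, so $k=n+1$, which is excluded.
For $(2,5)$ we have $\kappa=7$ and $\delta=12$, so \eqref{eqn:count} forces $a=k=6$, which is also excluded.

For $(4,3)$ we have $\kappa=6$ and $a=k=5$.
The only invariant divisor in $(\PP^4)^5$ consists of the tuples lying in a hyperplane.
Five general double points of the hyperplane impose independent conditions on its cubics by Theorem~\ref{thm:AH}, and the five reduced points impose independent conditions on quadrics.
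By the restriction sequence of the hyperplane, the five double points of $\PP^4$ impose independent conditions on cubics.
So this divisor is not a component of $\TT_5$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:main-1}.}
Let $U$ be the smooth locus of $\sigma_k$.
It is disjoint from $\sigma_{k-1}$ by \eqref{eqn:trivial-sing}.
The restriction
\[
 u^\circ:\Bcal^\circ\cap u^{-1}(U)\longrightarrow U
\]
is a birational morphism of smooth varieties.
Its ramification locus is the zero locus of the Jacobian determinant, so it is empty or of pure codimension one.
By Lemma~\ref{lem:differential} it is the preimage of $\TT_k$, which has codimension at least two by Propositions~\ref{prop:homogeneous} and~\ref{prop:Veronese}.
Hence it is empty.
By Zariski's main theorem, $u^\circ$ is an isomorphism onto an open set $U'\subset U$.

The inverse of $u^\circ$ defines a morphism $U'\to X^{[k]}$.
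Its graph is closed in $X^{[k]}\times U'$ and dense in the irreducible variety $u^{-1}(U')$.
So the two coincide, and every point of $U'$ is identifiable.

Now let $p\in\langle Z\rangle$ be a smooth point.
Since $p\notin\sigma_{k-1}$, the set $Z$ is linearly independent, and $(Z,p)$ lies in the source of $u^\circ$.
Therefore $Z\notin\TT_k$ and $p\in U'$ is identifiable.

Conversely, suppose that $p$ is identifiable and $Z\notin\TT_k$.
Then $Z$ is linearly independent.
The point $p$ is not in the span of a proper subset of $Z$, since otherwise we could move a remaining point and obtain other elements of $u^{-1}(p)$.
So all the coefficients $\lambda_i$ in the proof of Lemma~\ref{lem:differential} are nonzero, and the differential is injective at $(Z,p)$.
Lemma~\ref{lem:smoothness} shows that $\sigma_k$ is smooth at $p$. \qed

\begin{proof}[Proof of Corollary~\ref{cor:tensors}]
Here $\ell=1$, and Theorem~\ref{thm:BlC} gives $\kappa\geq n+1$ and $\kappa>k$.
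So (H) holds.
\end{proof}

In a slightly smaller range, the argument extends to nonreduced decompositions.

\begin{prop}\label{prop:lci}
Assume \textup{(V)} or \textup{(H)}, and let $k\leq\kappa-n+1$.
If $Z\in\Hcal$, then every smooth point of $\sigma_k$ in $\langle Z\rangle$ is identifiable.
\end{prop}

\begin{proof}
As above, it suffices to show that the ramification divisor $R$ of $\Bcal\cap u^{-1}(U)\to U$ is empty.
We know that $R$ lies over the locus of nonreduced schemes.
By Lemma~\ref{lem:deformation}, this locus is an irreducible divisor whose general member is a tangent vector together with $k-2$ points.
So if $R\neq\varnothing$, then $u(R)$ is dense in the join $J$ of the tangential variety $\Tan(X)$ with $\sigma_{k-2}$.
A birational morphism of smooth varieties is unramified along any divisor that it does not contract.
It is therefore enough to prove that $\dim J=\dim\sigma_k-1$.

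Since $X$ is smooth and $\dim\sigma_2=2n+1$, we have $\dim\Tan(X)=2n$ by the Fulton--Hansen theorem \cite{FuH}.
Let $T$ be the affine tangent space to $\Tan(X)$ at a general point.
It has dimension $2n+1$ and contains $\widehat T_x$ for a general point $x$.
With the notation of Lemma~\ref{lem:concavity} and $m=k-2$, Terracini's lemma gives $\dim J=r(m)-1$.
If $r(m)<2n+1+m(n+1)$, then
\[
 r(m+n)<2n+1+m(n+1)+n^2=(m+n+1)(n+1).
\]
This is impossible, because $T\supset\widehat T_x$ and $m+n+1\leq\kappa$.
Hence $\dim J=k(n+1)-2$.
\end{proof}

\section{Dimension of the Terracini locus}\label{sec:terracini}

Throughout this section $X=v_d(\PP^n)$, with $n\geq3$ fixed and $d$ large.
The tuples in which $t+2$ specified points are collinear form an irreducible set of codimension
\[
 c_0=(n-1)t,
\]
which lies in the Terracini locus by Lemma~\ref{lem:half-degree}.
Call an irreducible family of tuples \textit{nonlinear} if its general member has no $t+2$ collinear points.
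Theorem~\ref{thm:main-2}(2) then follows from the next statement.

\begin{thm}\label{thm:codimension}
If $d$ is sufficiently large and $k\leq\kappa-n^2d^2$, then every nonlinear component of $\TT_k$ has codimension greater than $c_0$.
\end{thm}

We need a version of the count \eqref{eqn:count} in higher codimension, and a separate argument for small supports.

\begin{lem}\label{lem:Bezout}
For $m\leq\kappa$, the locus $\TT_m$ has at most $(\delta m)^c$ irreducible components of codimension $c$.
\end{lem}

\begin{proof}
For an effective cycle $Q$ on $(\PP^n)^m$, let $\|Q\|$ be the sum of the coefficients of its class in the basis of monomials in the hyperplane classes.
These coefficients are nonnegative integers, so $Q$ has at most $\|Q\|$ components.

Let $D$ be the common zero locus of the maximal minors of \eqref{eqn:jets}.
Put $Q_0=[(\PP^n)^m]$.
To obtain $Q_{i+1}$ from $Q_i$, discard the components contained in $D$ and intersect the rest with a general linear combination of the minors.
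Then $\|Q_{i+1}\|\leq\delta m\|Q_i\|$.

Let $W$ be a component of $D$ of codimension $c$.
An irreducible variety of smaller codimension that contains $W$ is not contained in $D$.
By induction, $W$ lies in a component of $Q_i$ for all $i\leq c$, so it is a component of $Q_c$.
The lemma follows because $\TT_m$ is open in $D$.
\end{proof}

\begin{lem}\label{lem:small-support}
Fix $B\geq1$ and let $t$ be sufficiently large.
Let $W_0\subset(\PP^n)^a$ be a nonlinear irreducible family of $a\leq Bt$ distinct points, of codimension at most $c_0$.
Then its general member is independent in degree $t$.
\end{lem}

\begin{proof}
Suppose that a general member $Z$ is not.
Then $h_Z(i)\geq1$ for $0\leq i\leq t+1$.
Since $\sum h_Z(i)\leq Bt$, there is an integer $i_0\in[t/2,3t/4]$ with $h_Z(i_0)\leq5B\leq i_0$.
By Macaulay's theorem, $h_Z$ is nonincreasing from $i_0$ on.
As $t$ is large, there is an integer $j\in[3t/4,t]$ with
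\[
 h_Z(j)=h_Z(j+1)=s,\qquad1\leq s\leq5B.
\]
Let $Y\supset Z$ be the scheme given by Theorem~\ref{thm:BGM}.
It is the disjoint union of a reduced curve $C$ of degree $s$ and a finite set $F$.
Forms of degree $i$ surject onto $H^0(\Ocal_Y(i))$ for $i\geq j$, and $H_Z(j)=h^0(\Ocal_Y(j))$.

If $s=1$, then $C$ is a line containing at most $t+1$ points of $Z$.
So $H^0(\Ocal_Y(t))$ surjects onto $H^0(\Ocal_Z(t))$, contrary to our assumption.
Thus $s\geq2$, which implies $h^0(\Ocal_C(j))\geq2j+1$.
Hence
\[
 |Z\cap C|\geq H_Z(j)-|F|=h^0(\Ocal_C(j))\geq3t/2.
\]
Reduced curves of degree at most $5B$ in $\PP^n$ depend on at most $b$ parameters, where $b$ depends only on $n$ and $B$.
So $W_0$ has codimension at least $3(n-1)t/2-b$, which exceeds $c_0$ for large $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:codimension}]
For $m\leq\kappa$, let $\gamma(m)\geq1$ be the least codimension of a nonlinear component of $\TT_m$, with $\gamma(m)=\infty$ if there is none.
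Adding a general point to a nonlinear component of $\TT_m$ gives a nonlinear family in $\TT_{m+1}$.
Any component containing this family is again nonlinear.
Therefore $\gamma$ is nonincreasing.

Put $j=3c_0$ and
\[
 m_i=\kappa-(n+1+i)j\qquad(0\leq i\leq c_0).
\]
Since $c_0\leq(n-1)d/2$, we have $m_{c_0}\geq\kappa-n^2d^2$ for large $d$.
So it suffices to prove that $\gamma(m_{c_0})>c_0$.

Each $m=m_i$ is asymptotic to $d^n/(n+1)!$, whereas $j^3\delta=O(d^4)$.
As $n\geq3$, we have $m^2>j^3\delta$ for large $d$, and hence
\begin{equation}\label{eqn:binomial}
 \binom mj\geq\Bigl(\frac mj\Bigr)^{3c_0}>(\delta m)^{c_0}.
\end{equation}

Suppose that $\gamma(m_{c_0})\leq c_0$.
The $c_0+1$ integers $\gamma(m_0)\leq\dots\leq\gamma(m_{c_0})$ lie between $1$ and $c_0$, so $\gamma(m_i)=\gamma(m_{i+1})=c$ for some $i$.
Put $m=m_i$.
Take a nonlinear component of $\TT_{m-j}$ of codimension $c$, and let $W$ be the product of its closure with $X^j$.
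Since $\gamma(m)=c$, the variety $W$ is the closure of a component of $\TT_m$.

The support of $W$ has size $a\leq m-j$.
Permuting the factors gives at least $\binom ma$ components of codimension $c$.
By Lemma~\ref{lem:Bezout} and \eqref{eqn:binomial}, we have $\binom ma<\binom mj$.
This forces $a<j$.

Write $W=W_0\times X^{m-a}$, and let $Z\in W_0$ be general.
By Lemma~\ref{lem:small-support} with $B=3(n-1)$, the set $Z$ is independent in degree $t$.
By Lemma~\ref{lem:half-degree}, the space $T=\sum_{x\in Z}\widehat T_x$ has dimension $a(n+1)$.
Since
\[
 (m-a)+a(n+1)\leq m+(n+1)j\leq\kappa,
\]
Lemma~\ref{lem:concavity} shows that $Z$ together with $m-a$ general points does not belong to $\TT_m$.
But this is a general member of $W$, a contradiction.
\end{proof}

\begin{rmk}
Some upper bound on $k$ is needed.
If $k=\kappa$ and $\kappa(n+1)=N+1$, then $\TT_k$ is defined by a single determinant, so all of its components have codimension one.
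We have not tried to optimize the term $n^2d^2$.
\end{rmk}

\section{Application}\label{sec:application}

Theorem~\ref{thm:main-1} turns every subvariety with a small linear span into a source of singular points.

\begin{cor}\label{cor:subvariety}
Assume \textup{(V)} or \textup{(H)}.
Let $Y\subset X$ be an irreducible subvariety of positive dimension, and let $a\leq k$ satisfy
\[
 a(\dim Y+1)>\dim\langle Y\rangle+1.
\]
Then the join of $\sigma_a(Y)$ and $\sigma_{k-a}(X)$ is contained in $\Sing\sigma_k(X)$.
\end{cor}

\begin{proof}
The affine tangent spaces to $Y$ at $a$ general points are dependent.
So these points, together with $k-a$ general points of $X$, form an element of $\TT_k$.
By Theorem~\ref{thm:main-1}, a general point of the join is singular on $\sigma_k(X)$, and the singular locus is closed.
\end{proof}

For $Y=v_d(\PP^m)$ and $a=k$, these are the subsecant loci studied in \cite{FH}.
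The corollary applies equally to curves of any degree, to products of linear subspaces in a Segre variety, and to sub-Grassmannians.

From now on let $X=v_d(\PP^2)$ with $d\geq5$, and let $2\leq k\leq2t+1$.
This is the range of Proposition~\ref{prop:application}, and (V) holds by Theorem~\ref{thm:AH}.
Let $\Lambda$ be the closure of the union of the spans of $k$ points, $t+2$ of which are collinear.
It is empty if $k\leq t+1$ and irreducible otherwise.

\begin{thm}\label{thm:surface}
In this setting, $\Sing\sigma_k=\sigma_{k-1}\cup\Lambda$.
\end{thm}

\begin{proof}
The right side lies in the singular locus by \eqref{eqn:trivial-sing}, Lemma~\ref{lem:half-degree} and Theorem~\ref{thm:main-1}.
For the other inclusion we use the catalecticant method (cf.\ \cite{IK}).

The Hilbert scheme of $\PP^2$ is smooth and irreducible, and every scheme of length at most $d+1$ is independent in degree $d$.
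So $\overline\Bcal$ is a $\PP^{k-1}$-bundle over all of $X^{[k]}$.
In particular, $\sigma_k$ is the union of the spans of all schemes of length $k$, and likewise for $\sigma_{k-1}$.

Let $p\in\sigma_k\setminus(\sigma_{k-1}\cup\Lambda)$, and choose $Z$ of length $k$ with $p\in\langle Z\rangle$.
Let $S_i$ be the space of forms of degree $i$, and view $p$ as a linear functional $\varphi$ on $S_d$.
After trivializing $\Ocal_Z(1)$, it factors through $\Ocal_Z$.
The radical of the pairing $(f,g)\mapsto\varphi(fg)$ on $\Ocal_Z$ is an ideal killed by $\varphi$.
It is zero because $p\notin\sigma_{k-1}$.
Hence $Z$ is Gorenstein, and being planar it is a local complete intersection.

Suppose that a line meets $Z$ in length at least $t+2$.
Apply Lemma~\ref{lem:deformation} to the family of divisors of degree $t+2$ on this line.
It shows that $Z$ is a limit of reduced schemes with $t+2$ collinear points, so $p\in\Lambda$, which is not the case.
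By Lemma~\ref{lem:BGI}, the scheme $Z$ is therefore independent in degree $t$.
Its ideal $I_Z$ is then $(t+1)$-regular, so $Z$ is cut out by $(I_Z)_{t+1}$.
Since $d-t-1\geq t$, the space $S_{d-t-1}$ surjects onto $\Ocal_Z$.
It follows that
\[
 E:=\{f\in S_{t+1}:\varphi(fS_{d-t-1})=0\}=(I_Z)_{t+1}.
\]

Now let $A$ be $\CC$ or $\CC[\epsilon]/(\epsilon^2)$, and let $Z'\subset\PP^2_A$ be an $A$-point of the fiber $u^{-1}(p)$.
Then $\varphi$ kills $(I_{Z'})_d$, so $(I_{Z'})_{t+1}\subset E\otimes A$.
The colength of $(I_{Z'})_{t+1}$ in $S_{t+1}\otimes A$ is at most $k\dim_\CC A$, which is the colength of $E\otimes A$.
So the two are equal.
This gives $Z'\subset Z\times\operatorname{Spec}A$, and equality follows by comparing lengths.
Thus $u^{-1}(p)$ is a single reduced point of $\Bcal$, and Lemma~\ref{lem:smoothness} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:application}]
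It remains to compare $\Lambda$ with $\sigma_{k-1}$ for $k\geq t+2$.

If $d=2t+1$, then the span of a rational normal curve of degree $d$ equals its $(t+1)$-th secant variety.
Hence $\Lambda\subset\sigma_{k-1}$.

Let $d=2t+2$.
A general set of $k$ points with $t+2$ on a line is independent in degree $t+1$ by Lemma~\ref{lem:BGI}.
So the form $\varphi(fg)$ on $S_{t+1}$ has rank $k$ at a general point of $\Lambda$, while it has rank less than $k$ on $\sigma_{k-1}$.
Thus $\Lambda\not\subset\sigma_{k-1}$.
On the other hand, the spans of the images of all lines sweep out a variety of dimension at most $d+2$.
As $t\geq2$, we get
\[
 \dim\Lambda\leq d+2+3(k-t-2)=3k-t-2\leq3k-4=\dim\sigma_{k-1}.
\]
Since both varieties are irreducible, neither contains the other.
\end{proof}

\section{Open questions}\label{sec:questions}

Our count needs one spare point, so it does not apply to a divisor in $\TT_\kappa$ that involves all $\kappa$ points.
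For Veronese surfaces this case is included in \cite{BBF}.

\begin{ques}
Let $X=v_d(\PP^n)$ with $n\geq3$ and $\kappa(n+1)\leq N$.
For which $(n,d)$ does $\TT_\kappa$ contain a divisor?
\end{ques}

A point of $\sigma_k$ need not lie in the span of any scheme in $\Hcal$, and then Proposition~\ref{prop:lci} says nothing about it.

\begin{ques}
Under (V) or (H), can such a point be smooth and not identifiable?
\end{ques}

The upper bound in Theorem~\ref{thm:codimension} comes from repeating the count $c_0$ times.
The expected codimension of a degeneracy locus suggests a sharper statement.

\begin{ques}
Let $X=v_d(\PP^n)$ with $d$ large, and let $t+2\leq k\leq\kappa$.
Is the codimension of $\TT_k$ equal to $\min\{(n-1)t,\ N+2-k(n+1)\}$?
\end{ques}

\end{document}
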